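\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Regularity of stable solutions of $p$-Laplace equations
through the Euclidean Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Castorina and Sanch\'on for
semi-stable solutions of $-\Delta_p u=g(u)$: a bound in $L^\infty$ for
$n\le p+2$, and in $L^{np/(n-p-2)}$ for $n>p+2$. When $g\ge0$, one
integration by parts turns the stability condition into a weighted Sobolev
inequality. It bounds $\nabla u$ in $L^{np/(n-2)}$, and the estimates follow.
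The Michael--Simon inequality, symmetrization and regularization of the
equation are not needed. The regularity of the extremal solution in strictly
convex domains follows as well, now for all $p>1$ and with no convexity
assumption on the nonlinearity. A separate elementary argument covers
nonlinearities that change sign.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the \textit{a priori} estimates of
Castorina and Sanch\'on \cite{CaS} for semi-stable solutions of
\begin{equation}\label{problem}
-\Delta_p u=g(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\partial\Omega .
\end{equation}
Throughout, $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $n\ge2$,
$p>1$, $p'=p/(p-1)$, $g$ is of class $C^1$, and $u\in C^1_0(\overline\Omega)$
is a weak solution. We set $\rho:=|\nabla u|$ and, on the open set
$R:=\{x\in\Omega:\rho(x)>0\}$,
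\[
\nu:=\nabla u/\rho,\qquad A:=\rho^{p-2}\big(I+(p-2)\,\nu\otimes\nu\big).
\]
We call $u$ \textit{semi-stable} if
\begin{equation}\label{stable}
\int_R g'(u)\phi^2\,dx\le\int_R A\nabla\phi\cdot\nabla\phi\,dx
\end{equation}
for all Lipschitz $\phi$ with compact support in $R$. These functions are
admissible in \cite{CaS}, so solutions that are semi-stable there are
semi-stable here.

The proof in \cite{CaS} extends work of Cabr\'e \cite{C10} and of Cabr\'e and
Sanch\'on \cite{CS13} for $p=2$. It applies the inequality of Michael--Simon
\cite{MS} and Allard \cite{A} on level sets, deduces a symmetrization
principle, and from this obtains geometric Sobolev and Morrey inequalities for
smooth functions. These are then transferred to $u$ by regularizing the
equation and using second derivative estimates. We neither use nor reprove
those geometric inequalities. One inequality in $\Omega$ takes their place.

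\subsection{A weighted Sobolev inequality}

By a \textit{cut-off} we mean a Lipschitz function $\eta\ge0$ on
$\overline\Omega$ that vanishes on $\partial\Omega$. We write
\[
E(\eta):=\int_\Omega|\nabla u|^p|\nabla\eta|^2\,dx .
\]

\begin{thm}\label{thm:sob}
Let $g\ge0$ and let $u$ be a semi-stable solution of \eqref{problem}. There
is $C=C(n,p)$ such that, for every cut-off $\eta$,
\begin{align*}
\big\||\nabla u|^{p/2}\eta\big\|_{L^{2n/(n-2)}(\Omega)}^2&\le C\,E(\eta)
&&\text{if }n\ge3,\\
\big\||\nabla u|^{p/2}\eta\big\|_{L^{4}(\Omega)}^2&\le C\,|\Omega|^{1/2}E(\eta)
&&\text{if }n=2 .
\end{align*}
\end{thm}

The reason is the following. Stability controls the derivatives of
$w=|\nabla u|^{p/2}\eta$ in the directions orthogonal to $\nu$. Since
$g\ge0$, the equation bounds $\partial_\nu w$ from above. A one-sided bound is
enough in $L^1$, because the integral of $\partial_\nu(w^k)$ can be computed
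by parts. Hence the Sobolev inequality in $W^{1,1}(\mathbb R^n)$ applies to
$w^k$.

Using the sign of $g$ to get $L^1$ bounds on second derivatives is an idea of
Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, extended to the
$p$-Laplacian by Cabr\'e, Miraglio and Sanch\'on \cite{CMS}. For $p=2$, Peng
\cite{P} combined it with the Sobolev inequality to bound $\nabla u$ in
$L^{2n/(n-1)}$. This corresponds to $k=2$, and it is the closest earlier
argument that we know. Our contribution is to apply the idea to the power
$k=2(n-1)/(n-2)$, cut-off included. For this power the inequality closes on
itself and has exactly the scaling of the estimates in \cite{CaS}.

\subsection{Regularity of semi-stable solutions}

For $n>p+2$ let $q:=np/(n-p-2)$. This is the Sobolev conjugate of
$np/(n-2)$. The next result is Theorem~1.3 of \cite{CaS}; we use the numbering
of the first arXiv version of that paper.

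\begin{thm}\label{thm:main}
Let $g$ be any $C^1$ function and $u$ a semi-stable solution of
\eqref{problem}. For $s>0$ set
\[
K:=\frac1{s^2}\int_{\{u\le s\}}|\nabla u|^{p+2}\,dx .
\]
\begin{enumerate}
\item[$(a)$] If $n\le p+2$, then
\begin{equation}\label{Linfty}
\|u\|_{L^\infty(\Omega)}\le s+C(n,p)\,|\Omega|^{\frac{p+2-n}{np}}K^{1/p}.
\end{equation}
\item[$(b)$] If $n>p+2$, then
\begin{equation}\label{Lq}
\|(u-s)_+\|_{L^q(\Omega)}\le C(n,p)\,K^{1/p},
\end{equation}
and, for $1\le r<\frac{pq}{q+1}=\frac{np^2}{(1+p)n-p-2}$,
\begin{equation}\label{grad}
\int_\Omega|\nabla u|^r\,dx\le
C(n,p,r)\Big(|\Omega|+\int_\Omega u^q\,dx+\|g(u)\|_{L^1(\Omega)}\Big).
\end{equation}
\end{enumerate}
\end{thm}

Positivity of $g$ is a standing hypothesis in \cite{CaS} and is used in the
proofs there. Under it, Theorem~\ref{thm:main} is a quick consequence of
Theorem~\ref{thm:sob}. The statement in \cite{CaS} is nevertheless worded for
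an arbitrary smooth $g$, so we treat that case too, in a last section on which
nothing else depends. Both arguments include $n=2,3$, whereas the geometric
inequalities applied in \cite{CaS} assume $n>3$.

The main application concerns the problem
\begin{equation}\label{gelfand}
-\Delta_pu=\lambda f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where
\begin{equation}\label{f}
f\in C^1([0,\infty))\text{ is positive and increasing, and }
\lim_{t\to\infty}f(t)/t^{p-1}=\infty .
\end{equation}
By \cite{CS07} there is an extremal parameter $\lambda^\star\in(0,\infty)$
with the following properties. For $0<\lambda<\lambda^\star$, problem
\eqref{gelfand} has a minimal solution $u_\lambda\in C^1_0(\overline\Omega)$,
which is positive, semi-stable and increasing in $\lambda$. For
$\lambda>\lambda^\star$ it has no regular solution. Let
$u^\star:=\lim_{\lambda\uparrow\lambda^\star}u_\lambda$.

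\begin{thm}\label{thm:ext}
Assume \eqref{f}, and let $\Omega$ be strictly convex. Set $q:=\infty$ if
$n\le p+2$. There is a constant $C$ independent of $\lambda$ such that
\begin{equation}\label{ext1}
\|u_\lambda\|_{L^q(\Omega)}+\|\nabla u_\lambda\|_{L^p(\Omega)}
\le C\,\|f(u_\lambda)\|_{L^1(\Omega)}^{1/(p-1)}
\end{equation}
and
\begin{equation}\label{ext2}
\|f(u_\lambda)\|_{L^1(\Omega)}\le C .
\end{equation}
Consequently:
\begin{enumerate}
\item[$(i)$] if $n\le p+2$, then $u^\star$ is bounded and belongs to
$C^1_0(\overline\Omega)$;
\item[$(ii)$] if $n>p+2$, then
$u^\star\in L^{\frac{np}{n-p-2}}(\Omega)\cap W^{1,p}_0(\Omega)$.
\end{enumerate}
\end{thm}

This contains Theorem~1.4 of \cite{CaS}. There the energy bound rests on a
Poho\v zaev identity and boundary gradient estimates. Also, \eqref{ext2} is
quoted from \cite{S}, which restricts $(i)$ and $(ii)$ to $p\ge2$ and to $f$
such that $(f-f(0))^{1/(p-1)}$ is eventually convex. Here each of these two
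steps takes a few lines. In particular, \eqref{ext2} answers Open Problem~2 of
\cite{CaS} for strictly convex domains.

\begin{rem}
Other routes to boundedness have been found since \cite{CaS}. Cabr\'e
\cite{C19} and Miraglio \cite{M} replace the Michael--Simon inequality by a
Hardy inequality on level sets. For $g\ge0$, the papers \cite{CFRS,CMS} prove
interior H\"older estimates in a larger range of dimensions, which is optimal
when $p\ge2$. For $p=2$, Huang, Zhou and Zou \cite{HZZ} remove the sign
condition; for $g\geq0$ they also obtain interior gradient bounds with
exponents at least as large as ours. These results are not of the form
\eqref{Linfty}--\eqref{Lq}, and we do not claim to improve their ranges of
dimensions.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec:sob} proves Theorem~\ref{thm:sob}.
Section~\ref{sec:bdry} contains the boundary estimate needed for
Theorem~\ref{thm:ext}. Section~\ref{sec:reg} proves Theorem~\ref{thm:main} for
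$g\ge0$, and then Theorem~\ref{thm:ext}. Section~\ref{sec:sign} removes the
sign condition from Theorem~\ref{thm:main}. Unless stated otherwise, $C$
depends only on $n$ and $p$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$.

\section{The weighted Sobolev inequality}\label{sec:sob}

The equation is locally uniformly elliptic in $R$, so $u\in C^2(R)$ by
standard regularity theory (see \cite[Corollary~2.2]{DS}). Differentiating it,
we see that $u_i=\partial_iu$ satisfies
\begin{equation}\label{lin}
-\Div(A\nabla u_i)=g'(u)u_i\qquad\text{weakly in }R .
\end{equation}
All test functions below have compact support in $R$, so we need no
information on the critical set. In both proofs of this section we may assume
that $\eta$ has compact support in $\Omega$. Indeed, $(\eta-\tau)_+$ increases
to $\eta$ as $\tau\downarrow0$, and $E((\eta-\tau)_+)\le E(\eta)$.

We begin with a form of the inequality of Sternberg and Zumbrun \cite{SZ},
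which for the $p$-Laplacian is due to Farina, Sciunzi and Valdinoci
\cite{FSV}. It holds for any $g$.

\begin{lem}\label{lem:SZ}
If $u$ is a semi-stable solution of \eqref{problem} and $\eta$ is a cut-off,
then
\[
\int_R\rho^p|D\nu|^2\eta^2\,dx\le C\,E(\eta).
\]
\end{lem}

\begin{proof}
Let $\rho_\varepsilon=(\rho-\varepsilon)_+$. Test \eqref{lin} with
$\nu_i\rho_\varepsilon\eta^2$ and sum over $i$. Since
$\nabla u_i=\nu_i\nabla\rho+\rho\nabla\nu_i$ and $\sum_i\nu_i\nabla\nu_i=0$,
we get
\[
\int_R A\nabla\rho\cdot\nabla(\rho_\varepsilon\eta^2)
+\int_R\rho\rho_\varepsilon\eta^2\sum_iA\nabla\nu_i\cdot\nabla\nu_i
=\int_R g'(u)\rho\rho_\varepsilon\eta^2 .
\]
With $\phi=\rho_\varepsilon\eta$, the first integrand equals
$A\nabla\phi\cdot\nabla\phi-\rho_\varepsilon^2A\nabla\eta\cdot\nabla\eta$, and
$\rho\rho_\varepsilon\eta^2=\phi^2+\varepsilon\rho_\varepsilon\eta^2$. Thus
\eqref{stable} gives
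\[
\int_R\rho\rho_\varepsilon\eta^2\sum_iA\nabla\nu_i\cdot\nabla\nu_i
\le\int_R\rho_\varepsilon^2A\nabla\eta\cdot\nabla\eta
+\varepsilon\int_R g'(u)\rho_\varepsilon\eta^2 .
\]
The eigenvalues of $A$ are $\rho^{p-2}$ and $(p-1)\rho^{p-2}$, and
$g'(u)\rho$ is bounded. Let $\varepsilon\downarrow0$ and use monotone
convergence.
\end{proof}

In $R$ we have
$\nabla\rho=D^2u\,\nu=\partial_\nu(\rho\nu)
=\rho\,\partial_\nu\nu+(\partial_\nu\rho)\nu$.
The equation $\Div(\rho^{p-1}\nu)=-g(u)$ determines $\partial_\nu\rho$, and we
obtain
\begin{equation}\label{gradrho}
\nabla\rho=\rho\Big(\partial_\nu\nu-\frac{\Div\nu}{p-1}\,\nu\Big)
-\frac{g(u)}{p-1}\,\rho^{2-p}\,\nu\qquad\text{in }R .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
Set
\[
w:=(\rho^{p/2}-\varepsilon)_+\,\eta,\qquad
F:=\rho^{p/2}\big(|D\nu|\,\eta+|\nabla\eta|\big).
\]
Then $w$ is Lipschitz with compact support in $R$, and
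$\int_RF^2\le CE(\eta)$ by Lemma~\ref{lem:SZ}. Since $g\ge0$, formula
\eqref{gradrho} shows that $\nabla w=Y-\mu\nu$ with $|Y|\le CF$ and $\mu\ge0$.
As $\mu=Y\cdot\nu-\partial_\nu w$, it follows that
\[
|\nabla w|\le|Y|+\mu\le CF-\partial_\nu w\qquad\text{a.e. in }R .
\]
Let $k=2(n-1)/(n-2)$ if $n\ge3$, and $k=2$ if $n=2$. Multiply by $kw^{k-1}$
and integrate the last term by parts. Since $w|\Div\nu|\le CF$,
\[
\int_R|\nabla(w^k)|\le C\int_R w^{k-1}F+\int_R w^k\Div\nu
\le C\int_R w^{k-1}F .
\]
The Sobolev inequality in $W^{1,1}(\mathbb R^n)$ and the Cauchy--Schwarz
inequality now give
\[
\|w\|_{kn/(n-1)}^k\le C\,\|w\|_{2k-2}^{k-1}\,E(\eta)^{1/2}.
\]
If $n\ge3$, both exponents equal $2n/(n-2)$, so
$\|w\|_{2n/(n-2)}\le CE(\eta)^{1/2}$. If $n=2$, we use
$\|w\|_2\le|\Omega|^{1/4}\|w\|_4$ and get
$\|w\|_4\le C|\Omega|^{1/4}E(\eta)^{1/2}$. Finally let
$\varepsilon\downarrow0$.
\end{proof}

\section{Solutions in strictly convex domains}\label{sec:bdry}

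This section is used only for Theorem~\ref{thm:ext}. Its argument is the
classical one of de~Figueiredo, Lions and Nussbaum \cite{FLN}, which is also
used in \cite{CaS}. For a unit vector $e$ and $\mu>0$, let
$a(e)=\min_{y\in\overline\Omega}y\cdot e$ and
\[
T_{e,\mu}=\{x:x\cdot e=a(e)+\mu\},\qquad
\Sigma_{e,\mu}=\{x\in\Omega:x\cdot e<a(e)+\mu\}.
\]
We quote the moving plane theorem of Damascelli and Sciunzi.

\begin{thm}[\cite{DS}]\label{thm:DS}
Let $u$ solve \eqref{problem} with $g>0$. Assume that for every
$\mu\in(0,\mu_0]$ the hyperplane $T_{e,\mu}$ is nowhere orthogonal to
$\partial\Omega$, and that the reflection $x\mapsto x^\mu$ in $T_{e,\mu}$ maps
$\overline{\Sigma_{e,\mu}}\setminus T_{e,\mu}$ into $\Omega$. Then
$u(x)\le u(x^\mu)$ for all $\mu\in(0,\mu_0]$ and $x\in\Sigma_{e,\mu}$.
\end{thm}

Let $\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$.

\begin{lem}\label{lem:bdry}
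Let $\Omega$ be strictly convex. There is $\delta=\delta(\Omega)>0$ such that,
if $u$ solves \eqref{problem} with $g>0$ and $s=\sup_{\Omega_\delta}u$, then
$|\{u\ge s\}\setminus\Omega_\delta|\ge|\Omega_\delta|$.
\end{lem}

\begin{proof}
As $\mu\to0$, the diameter of $\Sigma_{e,\mu}$ tends to zero uniformly in $e$;
otherwise, by compactness, some supporting hyperplane would touch
$\overline\Omega$ twice. So there is $\mu_0=\mu_0(\Omega)>0$ such that, for
$\mu\le\mu_0$, the closed cap and its reflection lie in a small ball in which
the inner normal of $\partial\Omega$ has positive scalar product with $e$.
Within that ball, a point of $\overline\Omega$ moving in the direction $e$
enters $\Omega$ and cannot leave it. Hence Theorem~\ref{thm:DS} applies to
every $e$.

Let $x\in\Omega$ with $\dist(x,\partial\Omega)\le\mu_0/3$, and let $e_0$ be
the inner normal at a nearest boundary point. If
$|e-e_0|\le\mu_0/(3\diam\Omega)$, then
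\[
x\cdot e-a(e)=\max_{y\in\overline\Omega}\,(x-y)\cdot e
\le\dist(x,\partial\Omega)+|e-e_0|\diam\Omega\le2\mu_0/3 .
\]
For $0<t\le\mu_0/3$ we thus have $x+te=x^\mu$ with $\mu\le\mu_0$. Therefore
$u\ge u(x)$ on a truncated cone of measure $\gamma=\gamma(\Omega)>0$. Choose
$\delta\le\mu_0/3$ with $|\Omega_\delta|\le\gamma/2$, and take for $x$ a
maximum point of $u$ in $\overline{\Omega_\delta}$.
\end{proof}

\section{Regularity of stable solutions. Proof of Theorems~\ref{thm:main}
and~\ref{thm:ext}}\label{sec:reg}

\subsection{\textit{A priori} estimates. Proof of Theorem~\ref{thm:main}
for $g\ge0$}

Both theorems follow from the next statement, with different cut-offs.

\begin{proposition}\label{prop}
Let $g\ge0$, let $u$ be a semi-stable solution of \eqref{problem}, and let
$s>0$. If $\eta$ is a cut-off equal to $1$ on $\{u>s\}$, then \eqref{Linfty}
and \eqref{Lq} hold, in their respective dimensions, with $E(\eta)$ in place
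of $K$.
\end{proposition}

\begin{proof}
Let $v=(u-s)_+$. Theorem~\ref{thm:sob} gives
\begin{equation}\label{gradv}
\|\nabla v\|_{np/(n-2)}\le CE(\eta)^{1/p}\quad(n\ge3),\qquad
\|\nabla v\|_{2p}\le C|\Omega|^{\frac1{2p}}E(\eta)^{1/p}\quad(n=2).
\end{equation}
The exponent $m$ of these norms is smaller than $n$ if $n>p+2$, and larger
than $n$ if $n<p+2$. In these two cases the claim follows from the Sobolev and
Morrey inequalities \cite[Theorem~7.10]{GT}, that is,
$\|v\|_{nm/(n-m)}\le C\|\nabla v\|_m$ and
$\|v\|_\infty\le C|\Omega|^{1/n-1/m}\|\nabla v\|_m$.

For $n=p+2$ we truncate in the manner of De Giorgi. We may assume
$s<M:=\max u$. The function $J(t)=\int_{\{u>t\}}|\nabla u|^n$ is continuous,
positive for $t<M$, and zero at $M$. Choose levels $t_j\uparrow M$ with
$t_0=s$ and $J(t_j)=2^{-j}J(s)$. Theorem~\ref{thm:sob}, applied to the cut-off
$\min\{1,(u-t_j)_+/(t_{j+1}-t_j)\}$, gives
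\[
J(t_{j+1})^{1-2/n}\le C\,\frac{J(t_j)-J(t_{j+1})}{(t_{j+1}-t_j)^2}
=C\,\frac{J(t_{j+1})}{(t_{j+1}-t_j)^2}.
\]
Hence $t_{j+1}-t_j\le C2^{-j/n}J(s)^{1/n}$. Summing over $j$ and using
\eqref{gradv}, we get $M-s\le C\|\nabla v\|_n\le CE(\eta)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g\ge0$]
The cut-off $\eta=\min\{u/s,1\}$ has $E(\eta)=K$. This gives \eqref{Linfty}
and \eqref{Lq}.

Estimate \eqref{grad} needs neither stability nor the sign of $g$. We use a
standard test function from the theory of $L^1$ data (compare \cite{BG}).
Define $\alpha$ by $1+\alpha=q(p-r)/r$. Then $\alpha>0$, because
$r<pq/(q+1)$. Testing the equation with $1-(1+u)^{-\alpha}$, we find
\[
\alpha\int_\Omega|\nabla u|^p(1+u)^{-1-\alpha}\le\|g(u)\|_1 .
\]
At each point, either $|\nabla u|^r\le(1+u)^q$ or
$|\nabla u|^{p-r}\ge(1+u)^{1+\alpha}$. Thus
\[
|\nabla u|^r\le(1+u)^q+|\nabla u|^p(1+u)^{-1-\alpha},
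\]
and \eqref{grad} follows by integration.
\end{proof}

\subsection{The extremal solution. Proof of Theorem~\ref{thm:ext}}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
In this proof $C$ may also depend on $\Omega$ and $f$, but not on $\lambda$.
Write $u=u_\lambda$ and $N=\|f(u)\|_1$, and take $\delta$ and $s$ from
Lemma~\ref{lem:bdry}. Since $f$ is increasing, the lemma gives
\begin{equation}\label{collar}
\int_{\Omega_\delta}f(u)\le|\Omega_\delta|\,f(s)
\le\int_{\Omega\setminus\Omega_\delta}f(u)\le N .
\end{equation}
By \eqref{f}, it follows that $s^{p-1}\le Cf(s)\le CN$. Testing the equation
with $\min\{u,s\}$, we get
\begin{equation}\label{low}
\int_{\Omega_\delta}|\nabla u|^p\le\int_{\{u\le s\}}|\nabla u|^p
\le\lambda sN\le CN^{p'} .
\end{equation}
The cut-off $\eta=\min\{\dist(\cdot,\partial\Omega)/\delta,1\}$ equals $1$
outside $\Omega_\delta$, and hence on $\{u>s\}$. By \eqref{low},
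$E(\eta)\le CN^{p'}$. Proposition~\ref{prop} then gives
$\|u\|_q\le CN^{1/(p-1)}$. Theorem~\ref{thm:sob} and H\"older's inequality
give $\int_{\Omega\setminus\Omega_\delta}|\nabla u|^p\le CN^{p'}$. Together
with \eqref{low}, this proves \eqref{ext1}.

Next we test the equation with $\eta$. By \eqref{collar}, H\"older's
inequality and \eqref{low},
\[
\lambda N\le2\lambda\int_\Omega f(u)\eta
\le\frac2\delta\int_{\Omega_\delta}|\nabla u|^{p-1}\le C(\lambda sN)^{1/p'} .
\]
Hence $\lambda N\le Cs^{p-1}$, and then $\lambda f(s)\le Cs^{p-1}$ by
\eqref{collar}. For $\lambda\ge\lambda^\star/2$, condition \eqref{f} forces
$s\le C$, so that $N\le C$. Since $N$ increases with $\lambda$, this proves
\eqref{ext2}.

Thus $u_\lambda$ is bounded in $L^q(\Omega)\cap W^{1,p}_0(\Omega)$, and
$u^\star$ lies in this space by monotone convergence and weak compactness. If
$n\le p+2$, then $u_\lambda$ and $\Delta_pu_\lambda$ are uniformly bounded. By
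\cite{L}, $u_\lambda$ is then bounded in $C^{1,\beta}(\overline\Omega)$ for
some $\beta>0$, and so $u^\star\in C^1_0(\overline\Omega)$.
\end{proof}

\section{Nonlinearities that change sign}\label{sec:sign}

It remains to prove \eqref{Linfty} and \eqref{Lq} for arbitrary $g$. Here we
work on level sets, as in \cite{C10,CaS}. However, Lemma~\ref{lem:SZ} controls
all of $D\nu$ and not only the mean curvature, so a projection onto coordinate
hyperplanes can replace the Michael--Simon inequality. Projections are used
for much harder inequalities of this kind in \cite{DP,FT}, where the idea is
traced to Almgren.

Let $M=\max u$; we may assume $s<M$. For $t>0$ let $\Gamma_t=\{u=t\}\cap R$,
which is a $C^2$ hypersurface, and set
\[
V(t)=|\{u>t\}|,\quad m_k(t)=\int_{\Gamma_t}\rho^k,\quad
h(t)=\int_{\Gamma_t}\rho^{p-1}|D\nu|^2,\quad H(t)=\int_t^\infty h .
\]
By the coarea formula and the isoperimetric inequality, for a.e. $t\in(0,M)$
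the set $\{u=t\}\setminus R$ has zero area, and
\begin{equation}\label{iso}
0<V^{\frac{n-1}n}\le Cm_0,\qquad m_{-1}\le-V'<\infty .
\end{equation}
For a set $S\subset(0,t)$ of positive measure, Lemma~\ref{lem:SZ} with
$\eta=|S\cap(0,u)|/|S|$ gives
\begin{equation}\label{tail}
H(t)\le\frac C{|S|^2}\int_Sm_{p+1};\qquad\text{in particular, }\ H(s)\le CK .
\end{equation}

\begin{lem}\label{lem:proj}
Let $\theta=\frac{n-1}{n-2}$, with $\theta=\infty$ if $n=2$. For
$b\ge(p-1)/2$ and a.e. $t\in(0,M)$,
\[
\|\rho^b\|_{L^\theta(\Gamma_t)}^2\le C(n,b)\,h(t)\,m_{2b+1-p}(t).
\]
\end{lem}

\begin{proof}
On $\Gamma_t$ let $\phi=(\rho^b|\nu_n|-\varepsilon)_+$, and for
$x'\in\mathbb R^{n-1}$ let
\[
\Phi(x')=\sum_{x_n:\,(x',x_n)\in\Gamma_t}\phi(x',x_n).
\]
The support of $\phi$ is a compact subset of $\Gamma_t\cap\{\nu_n\ne0\}$. On
the latter set the projection $x\mapsto x'$ is a local diffeomorphism with
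Jacobian $|\nu_n|$, and the differential of its inverse has norm $1/|\nu_n|$.
By a finite partition of unity, $\Phi$ is Lipschitz with compact support. The
tangential gradient of $\rho$ is $\nabla_T\rho=\rho\,\partial_\nu\nu$, so the
area formula gives
\[
\int_{\mathbb R^{n-1}}|\nabla\Phi|\le\int_{\Gamma_t}|\nabla_T\phi|
\le(b+1)\int_{\Gamma_t}\rho^b|D\nu|\le(b+1)\,(h\,m_{2b+1-p})^{1/2}.
\]
By the Sobolev inequality in $\mathbb R^{n-1}$, the left-hand side controls
$\|\Phi\|_{L^\theta}$. If $n\ge3$, then
$\int_{\Gamma_t}\phi^\theta|\nu_n|=\int\sum\phi^\theta\,dx'
\le\int\Phi^\theta\,dx'$. If $n=2$, then $\sup\phi\le\sup\Phi$. Let
$\varepsilon\downarrow0$, repeat the argument for each coordinate direction,
and use that $\max_i|\nu_i|\ge n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for arbitrary $g$]
\textit{Case 1: $n=p+2$.} Here $p\theta=p+1$, and Lemma~\ref{lem:proj} with
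$b=p$ gives $0<m_{p+1}\le Ch^{(p+1)/(p-1)}$ a.e. in $(0,M)$. Choose
$t_j\uparrow M$ with $t_0=s$ and $H(t_j)=2^{-j}H(s)$, and let
$\ell=t_{j+1}-t_j$. By Chebyshev's inequality, $h\le2H(t_{j+1})/\ell$ on a set
$S\subset(t_j,t_{j+1})$ with $|S|\ge\ell/2$. Then \eqref{tail} gives
\[
H(t_{j+1})\le\frac C\ell\Big(\frac{H(t_{j+1})}\ell\Big)^{\frac{p+1}{p-1}},
\qquad\text{that is,}\qquad \ell\le CH(t_{j+1})^{1/p}.
\]
Summing over $j$, we get $M-s\le CH(s)^{1/p}\le CK^{1/p}$.

\medskip
In the remaining cases we take $b=(p-1)/2$. By H\"older's inequality,
\[
m_0^{1+b}\le m_{-1}^b\,m_b
\le m_{-1}^b\,m_0^{1/(n-1)}\|\rho^b\|_{L^\theta(\Gamma_t)} .
\]
Squaring and using Lemma~\ref{lem:proj}, we obtain
\begin{equation}\label{level}
m_0^{\,p-\frac2{n-1}}\le C\,h\,m_{-1}^{\,p-1}\qquad\text{a.e. in }(0,M).
\end{equation}

\textit{Case 2: $n\ne p+2$ and $p\ge2/(n-1)$.} Let
$\kappa=\frac{p+2-n}{n(p-1)}$. By \eqref{iso} and \eqref{level},
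$1\le Ch^{1/p}|(V^\kappa)'|^{1/p'}$. Since $V^\kappa$ is monotone, H\"older's
inequality gives
\[
(t_2-t_1)^p\le C\,|V(t_1)^\kappa-V(t_2)^\kappa|^{p-1}\int_{t_1}^{t_2}h
\qquad\text{for }s\le t_1<t_2<M .
\]
If $n<p+2$, then $\kappa>0$, and \eqref{Linfty} follows on taking $t_1=s$ and
$t_2\uparrow M$. If $n>p+2$, then $\kappa(p-1)=-p/q$, and so
$(t_2-t_1)^qV(t_2)\le C(\int_{t_1}^{t_2}h)^{q/p}$. This is trivially true for
$t_2\ge M$ as well. Since $q>p$, we obtain \eqref{Lq}:
\[
\int_\Omega(u-s)_+^q\le\sum_{j\in\mathbb Z}2^{(j+1)q}\,V(s+2^j)
\le C\sum_{j\in\mathbb Z}\Big(\int_{s+2^{j-1}}^{s+2^j}h\Big)^{q/p}
\le CK^{q/p}.
\]

\textit{Case 3: $n=2$ and $p<2$.} Now \eqref{level} reads
$1\le Ch\,m_{-1}^{p-1}m_0^{2-p}$. Take square roots, integrate over $(s,M)$,
and use H\"older's inequality and the coarea formula. This gives
\[
(M-s)^2\le CK\,|\Omega|^{p-1}\Big(\int_{\{u>s\}}\rho\Big)^{2-p}.
\]
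Let $\zeta(t)=\min\{1,(2t/s-1)_+\}$, $\eta=\zeta(u)$ and
$B=\int_\Omega\rho^p\eta^2$. Note that $E(\eta)\le4K$. Since
$\int_{\{u>s\}}\rho\le|\Omega|^{1/p'}B^{1/p}$, estimate \eqref{Linfty} will
follow from
\begin{equation}\label{B}
B\le C|\Omega|K .
\end{equation}
We prove this by a Poho\v zaev argument, based on the classical stress tensor
identity (for $p=2$ see, for instance, \cite[Lemma~2.1]{HZZ}). In $R$ set
\[
T=\rho^p(I-\nu\otimes\nu),\qquad
Z=\rho^p\big((p-1)\partial_\nu\nu-(\Div\nu)\nu\big),
\]
and extend both by zero. By \eqref{gradrho},
\[
\Div T=Z=\tfrac1{p'}\nabla(\rho^p)+g(u)\nabla u\qquad\text{in }R .
\]
These identities hold in $\Omega$ in the sense of distributions. To see this,
differentiate $(\rho^p-\varepsilon)_+(I-\nu\otimes\nu)$ and
$(\rho^p-\varepsilon)_+$, and let $\varepsilon\downarrow0$. Dominated
convergence applies because $\rho^p|D\nu|\chi_R\in L^1_{\rm loc}(\Omega)$ by
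Lemma~\ref{lem:SZ}. Since $T\nabla\eta=0$, the function
$Q=\frac1{p'}\rho^p\eta^2+\int_0^ug\zeta^2\,dt$ satisfies
\begin{equation}\label{Q}
\nabla Q=\eta^2Z+\tfrac1{p'}\rho^p\nabla(\eta^2)
=\Div(\eta^2T)+\tfrac1{p'}\rho^p\nabla(\eta^2).
\end{equation}
Both $Q$ and $\eta$ are supported in the compact set $\{u\ge s/2\}$. The
Sobolev and Cauchy--Schwarz inequalities and Lemma~\ref{lem:SZ} give
$\|Q\|_2\le C\|\nabla Q\|_1\le C(BK)^{1/2}$.

By the coarea formula there is $\tau\in(0,s/2)$ such that $\{u=\tau\}$ has
length at most $L:=\frac2s\int_{\{u\le s\}}\rho$. Each component $U$ of
$\{u>\tau\}$ has diameter at most $L$, because its projection on any line is
an interval covered by the projection of $\partial U\subset\{u=\tau\}$. Fix
$x_U\in U$ and set $X=x-x_U$ on $U$. Then $X$ is smooth in $\{u>\tau\}$, with
$DX=I$ and $|X|\le L$. Test \eqref{Q} with $X$. Since
$\operatorname{tr}T=\rho^p$, we get
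\[
B=2\int_\Omega Q+\frac1{p'}\int_\Omega\rho^p\,X\cdot\nabla(\eta^2)
\le C(|\Omega|BK)^{1/2}
+\frac C{s^2}\int_{\{u\le s\}}\rho\int_{\{u\le s\}}\rho^{p+1}.
\]
By H\"older's inequality the last term is at most $C|\Omega|K$. This proves
\eqref{B} and completes the proof.
\end{proof}

\end{document}
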